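# Rigorous Bounds on Extinction Sizes in a Simple Model of Evolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The viability model of Manrubia and Paczuski is analyzed without a mean-field approximation. For any number $N$ of species, the stationary extinction size obeys $\langle s\rangle\le12$ and $\langle s^2\rangle\le2N$. As $N\to\infty$, at least one species in six dies in an event larger than $N/\ln^2N$. The proposed law $P(s)=F(s/N)/s^2$ with $F(0)>0$ is therefore false, and the proposed laws for genus size and age cannot both hold. The exponent 2 survives in a weaker form. The stationary moments are $\langle s^p\rangle=N^{p-1+o(1)}$ for $p\ge1$. In the first $3N/2$ steps from a uniform random start, events of size at least $x$ have frequency $N^{o(1)}/x$ for all $x\le N/\ln^2N$.

---

Inverse square laws have a long history in the study of evolution. Willis and Yule found one in the sizes of genera [1], and fossil extinctions have been read in the same way. Bak and Sneppen [2], and Solé and Manrubia [3], sought the origin of such laws in self-organized criticality. Manrubia and Paczuski [4] reduced the model of Ref. [3] to particles drifting along a viability axis. From simulations, and from equations closed by replacing the viability profile with its time average, they concluded that
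$$P(s)=F(s/N)/s^2,\tag{1}$$
with $F$ constant near zero, so that $\langle s\rangle$ diverges as $\ln N$. They proposed the same law for the sizes and lifetimes of genera, with age proportional to size.

Later reviews discuss the model and show simulations of it [5], but we know of no earlier proof of any bound on its extinction statistics. Without the interaction between species it is a Fleming–Viot particle system, for which much is known [6]. Feedback from absorbed particles has been treated rigorously when it pushes the survivors toward the boundary [7]. Those results do not cover a feedback of random sign and of the size of the last extinction.

Here we prove that Eq. (1) fails, and establish what is left of the exponent 2. A fixed share of all extinction occurs in events of nearly the size of the system. A similar dominance of rare events was found numerically in the Abelian sandpile [8]. We also show that a random initial population drives its own density to the value 4 singled out in Ref. [4], and produces extinctions on all scales as it gets there. This is an instance of Sornette's sweeping of an instability [9].

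We first fix the model. Let $N\ge2$. Just after the extinction at time $t$ there are $m_t\ge1$ survivors with integer viabilities $w_i\ge0$, and the extinction had size $s_t=N-m_t$. One step consists of four operations:

(a) Each of $s_t$ daughters takes the viability of an independent, uniformly chosen survivor.

(b) An integer $q_t$, uniform on $[-s_t,s_t]$, is added to the viability of every survivor. As in the text and Eq. (4) of Ref. [4], the daughters are not shifted.

(c) Each of the $N$ viabilities independently decreases by one with probability $1/2$.

(d) Species of negative viability are removed.

Ref. [4] leaves undefined the case in which all $N$ viabilities are negative. We then spare one species and put it at zero.

Our results are the following. Brackets denote stationary averages, and $\langle X;\mathcal E\rangle$ means $\langle X\mathbf 1_{\mathcal E}\rangle$.

**(A)** *For every $N\ge2$ the process converges to a unique stationary state, in which*
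$$\langle s\rangle\le12,\qquad\langle s^2\rangle\le2N.\tag{2}$$

**(B)** *For every $N\ge2$ and $y\ge1$,*
$$\langle s;\,s>y\rangle\ge2-\frac7y-\frac{400\,y\ln N}{N}.\tag{3}$$

**(C)** *Start from $N$ independent viabilities uniform on $\{0,\dots,N-1\}$, and let $3N/2\le T\le N^{1+o(1)}$. Then, uniformly for $1\le x\le N/\ln^2N$,*
$$\frac1T\sum_{t<T}\mathbb P(s_t\ge x)=\frac{N^{o(1)}}{x}.\tag{4}$$

Taking $y=N/(400\ln N)$ in Eq. (3) determines every moment of order $p\ge1$ up to logarithms:
$$(1-o(1))\Big(\frac{N}{400\ln N}\Big)^{p-1}\le\langle s^p\rangle\le12N^{p-1}.$$
These are the powers of $N$ that Eq. (1) predicts. However, Eq. (1) contradicts $\langle s\rangle\le12$. An amplitude depending on $N$ does not repair it. With $y=N/\ln^2N$, Eqs. (2) and (3) show that a fraction at least $1/6-o(1)$ of all deaths occur in events larger than $y$. For any law $c_NF(s/N)/s^2$ with $F$ bounded and $F(0^+)>0$, that fraction is $O(\ln\ln N/\ln N)$.

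The bound on $\langle s\rangle$ also constrains genera. Measure the lifetime of a species by the number of steps it undergoes. Divide the species into genera of at most $N$ members by any stationary rule, and take the age of an extinct genus to be the greatest lifetime among its members. Let genera of size $k$ die at rate $g_k$, with mean age $t_k$. Then $\sum kg_k=\langle s\rangle\le12$. Since $N$ species age at each step, $\sum kt_kg_k\ge N$. An Age and Area relation $t_k\le\mu k$ thus forces
$$\frac{\sum k^2g_k}{\sum kg_k}\ge\frac{N}{12\mu}.$$
If $g_k$ has the form (1), the left side is $O(N/\ln N)$. So the inverse square law for extinct genera is incompatible with a linear relation whose slope is independent of $N$.

We now turn to the proofs. Write $\mathbb E_t$ for expectation given the history up to time $t$, and set $z_\pm=\max(\pm z,0)$, $r=s/m$ and $M=\max_iw_i$. The shift has mean zero, and
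$$a(s):=\mathbb E_tq_+=\mathbb E_tq_-=\frac{s(s+1)}{2(2s+1)},\qquad \frac s4\le a(s)\le\frac s4+\frac18 .$$

The second moment is controlled by the fittest species. It has a daughter with probability $1-(1-1/m)^s\ge s/N$. In that case the better of the two has viability $M+q+q_-$ after (b), instead of $M+q$. Operation (d) never lowers the maximum, so
$$\mathbb E_t(M_{t+1}-M_t)\ge\frac{s_t^2}{4N}-\frac12.\tag{5}$$

For the first moment we follow a group of species. Put $d(k,m)=\sum_{j=k}^{m-1}1/j$, so that $s/N\le d(m,N)\le s/m$. Mark $k\ge1$ of the $m$ survivors, and let $Z_j$ count the daughters of marked parents among the first $j$ births. By Jensen's inequality, birth $j+1$ increases $d(k,k+Z_j)$ on average by
$$\frac km\,\mathbb E\frac1{k+Z_j}\ge\frac{k/m}{k+jk/m}=\frac1{m+j}.$$
Summing over $j<s$ gives
$$\mathbb E\,d(k+Z_s,N)\le d(k,m).\tag{6}$$

We maintain $k_t$ marked survivors and a level $h_t\ge0$ such that no marked species lies below $h_t$. Define
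$$V_t=h_t-\tfrac N4\,d(k_t,m_t)\le M_t,\qquad\sigma_t=\tfrac N4\,d(m_t,N).$$
At certain times, called *fresh*, we mark all survivors and set $h_t=0$, so that $V_t=0$. Time 0 is fresh.

After (a) and (b) we update as follows. If $q>0$ and $\sigma/2<a(s)$, we leave the daughters unmarked and put $h'=h+q-1$. Otherwise we mark the daughters of marked parents and put $h'=h-q_--1$. In both cases the $k'$ marked species lie at or above $h'$ after (c). Let $U_t=h'-\frac N4d(k',N)$.

If $\sigma/2\ge a(s)$, the level falls on average by $1+a(s)$ and Eq. (6) applies. If $\sigma/2<a(s)$, the level falls on average by 1. In that case Eq. (6) applies when $q\le0$, and we lose $\sigma$ when $q>0$. Hence
$$\mathbb E_tU_t\ge V_t-1-\min\{a(s_t),\sigma_t/2\}.$$

If $h'\ge0$, no marked species dies. We keep the marks and the level, and $V_{t+1}=U_t+\sigma_{t+1}$. If $h'<0$, we declare $t+1$ fresh, and $V_{t+1}=0\ge U_t+h'_-$. When $t$ is itself fresh, $h'_-\ge q_-$, so this last gain has mean at least $a(s_t)$.

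Each time $t$ can therefore be credited with $a(s_t)$ if it is fresh and with $\sigma_t$ if it is not. After subtracting $\min\{a,\sigma/2\}$, a time that is not fresh retains at least $\sigma/2\ge s/8$. A fresh time retains
$$\Big(a-\frac\sigma2\Big)_+\ge\frac s8\Big(2-\frac Nm\Big)_+\ge\frac s8\Big(1-\frac{2s}N\Big).$$
For any initial state and any bounded stopping time $T$, it follows that
$$\mathbb E\sum_{t<T}\big(s_t-2s_t^2/N\big)\le8\,\mathbb E(T+M_T).$$
Eq. (5) gives $\mathbb E\sum_{t<T}s_t^2/N\le2\,\mathbb ET+4\,\mathbb EM_T$. Therefore
$$\mathbb E\sum_{t<T}s_t\le12\,\mathbb ET+16\,\mathbb EM_T.\tag{7}$$

To bound $M$ from above we use an exponential sum, a standard device for branching systems with selection [10]. For $y\ge1$ let $L=y\ln\sum_ie^{w_i/y}\ge M$. Given $q$, operations (a)–(c) multiply the sum on average by $(e^{q/y}+r)(1+e^{-1/y})/2$. We have
$$y\ln\frac{1+e^{-1/y}}2\le-\frac12+\frac1{8y}.$$
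Also, $y\ln(e^{q/y}+r)$ is always at most $q_++y\ln(1+r)$, and it is at most $q+ey\ln(1+r)$ when $s\le y$.

Operation (d) can raise $L$ only when a species is spared. It then raises $L$ by at most one, since some species is nonnegative before (c). Jensen's inequality gives
$$\mathbb E_t(L_{t+1}-L_t)\le a(s_t)\mathbf 1_{s_t>y}+ey\ln\frac N{m_t}-\frac12+\frac1{8y}+\frac{\mathbb E_ts_{t+1}}{N-1}.\tag{8}$$

We also need the fact that a very fit family soon takes over. Mark the fittest species at some time, and from then on all its descendants. As long as none of them can die in the next step, Eq. (6) gives
$$\mathbb E_t\big[d(k_{t+1},m_{t+1})+s_{t+1}/N\big]\le d(k_t,m_t).\tag{9}$$
The expected number of deaths in such a period, including the initial extinction, is thus at most $\Gamma:=N(d(1,N)+1)=O(N\ln N)$.

We can now prove (A). A viability falls by at most $N$ per step. If $M_0\ge nN$, Eq. (9) therefore holds for $n$ steps, and Eq. (8) with $y=1$ gives $\mathbb EL_n-L_0\le5\Gamma-3n/8$. This is negative for large $n$, and only finitely many states have $M<nN$.

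The state with a single survivor at zero can be reached from every state, by taking $q=0$ and letting all species drift at each step. It can also follow itself. Foster's criterion [11] for the $n$-step chain now gives convergence to a unique stationary law. The recurrence of this state also shows that every species eventually dies, as we assumed in discussing genera. Since $M_T$ converges in law and $M_T\le M_0+NT$, we have $\mathbb EM_T=o(T)$. Eqs. (5) and (7) then give Eq. (2).

For (B), average Eq. (8) over a long time and use $L\ge0$. Convexity gives $\ln(N/m)\le s\ln N/(N-1)$, so
$$\langle a(s);\,s>y\rangle\ge\frac12-\frac1{8y}-\frac{12(ey\ln N+1)}{N-1}.$$
Eq. (3) follows from $s\ge4a(s)-\frac12$ and $\mathbb P(s>y)\le12/y$.

The upper bound in (C) holds for every initial state. Let $\Lambda\le NT$ be the supremum of $\mathbb E\sum_{t<T}s_t$ over initial states. Run the process until $M\ge T+2\Gamma$, or until time $T$. Since $M$ rises by at most $N$ per step, Eq. (7) bounds the expected number of deaths in this phase by $O(T+\Gamma)$.

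After that, no member of the fittest family can die before time $T$ unless more than $2\Gamma$ further deaths occur first. By Eq. (9), this second phase contributes at most $\Gamma$ on average. By Markov's inequality, it ends before $T$ with probability at most $1/2$. Thus $\Lambda\le O(T+\Gamma)+\Lambda/2$, and
$$\sum_{t<T}\mathbb P(s_t\ge x)\le\frac{\Lambda}{x}=\frac{O(T+N\ln N)}{x}.\tag{10}$$

The lower bound in (C) takes more work. We first show that extinctions stay small while the density rises toward 4. We then show that the rate of deaths forces many states with a dense population next to the threshold. Finally we show that each such state can launch a cascade.

Fix $\kappa\in(1,2)$ so close to 1 that $\beta=(2\kappa+2)^{1/\kappa}$ lies in $[3,4)$. Let $\gamma>0$ be small, depending on $\beta$, and put $B=4-\gamma/4$. Choose $p\in(1,2)$ with $\rho:=B(2p+2)^{-1/p}<1$. Set $y=N^\nu$ with $1/p<\nu<1$, and $\ell=\lceil\ln^2N\rceil$. Constants may depend on these choices but not on $N$ or $x$. Define
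$$A_t=\prod_{j<t}(1+r_j),\qquad\bar A(t)=\frac1{1-t/2N},\qquad Q_t=\sum_{j<t}q_j .$$
Let $T_1=\lfloor2N(1-1/(4-\gamma))\rfloor$, the time at which $\bar A$ reaches $4-\gamma$, and let $T_0=T_1-\lfloor\gamma N\rfloor$.

Let $\eta$ be the first time $t$ at which $t=T_1$ or one of the following occurs:

(i) some $\ell$ consecutive sites hold more than $B\ell$ survivors;

(ii) $s_t>y$;

(iii) $|Q_t|>\gamma^2N/4$;

(iv) $A_t>4-\gamma/2$.

A species that dies at time $t+1$ is either a survivor with $w_i\le(q_t)_-$ or a daughter born at zero. So $s_\eta\le6y$, and nobody is spared up to time $\eta$. Also $A_\eta\le4-\gamma/2+o(1)$ and $\sum_{t<\eta}s_t\le N\ln A_\eta\le2N$. We claim that $\mathbb P(\eta=T_1)\to1$.

To exclude (i), choose a constant $\theta>0$ with $B\ln(1+\theta)>\theta(4-\gamma/2)^{1+\theta}$. Fix $u\le T_1$, and for $t\le u$ and integer $z$ put
$$\psi_t(z)=\theta\,\mathbb P\big(0\le z-\mathrm{Bin}(u-t,\tfrac12)<\ell\big),$$
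$$W_t(z)=\prod_i\big(1+\psi_t(w_i-z)\big),\qquad\alpha_t=\prod_{j<t}\frac1{1+(1+\theta)r_j}\ge A_t^{-1-\theta}.$$
We use $(1+\psi)^\alpha\le1+\alpha\psi$ for $\alpha\le1$, and $\psi\le(1+\theta)\ln(1+\psi)$. Given $q$, the mean of $W_t(z)^{\alpha_{t+1}}$ evaluated after (a) and (b) is then at most
$$W_t(z-q)^{\alpha_{t+1}}\,W_t(z)^{\alpha_{t+1}(1+\theta)r_t}.$$
This is a weighted geometric mean of $W_t(z-q)^{\alpha_t}$ and $W_t(z)^{\alpha_t}$, so it is at most the corresponding arithmetic mean. Operation (c), with $\psi_t$ replaced by $\psi_{t+1}$, preserves the mean of $W$, and so does not increase that of $W^{\alpha_{t+1}}$. Operation (d) does not increase $W$.

Hence $\sum_z(W_t(z)^{\alpha_t}-1)$, stopped at $\eta$, is a nonnegative supermartingale. Its initial mean is at most $3Ne^{\theta\ell}$, because $\sum_z\psi_0(z)=\theta\ell$. If (i) occurs at $\eta=u$, it exceeds $(1+\theta)^{\alpha_uB\ell}-1\ge e^{(1+\delta)\theta\ell}$ for a constant $\delta>0$. Summing over $u$, we find that (i) has probability $O(N^2e^{-\delta\theta\ell})\to0$.

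To exclude (ii), note that for $t<\eta$ the size $s_{t+1}$ is at most $B(q_-+1+\ell)$ plus a binomial variable of mean $o(1)$. Comparing sums with integrals by convexity gives, for any $k\ge1$,
$$\frac{s^k}{2k+2}\le\mathbb E_tq_-^{\,k}\le\frac{(s+\frac12)^k}{2k+2}.\tag{11}$$
Minkowski's inequality then yields $\|s_{t+1}\mathbf 1_{t+1\le\eta}\|_p\le\rho\|s_t\mathbf 1_{t\le\eta}\|_p+O(\ell)$, and so
$$\mathbb E\big[s_t^p\mathbf 1_{t\le\eta}\big]=O(\ell^p).\tag{12}$$
Thus (ii) has probability $O(N\ell^p/y^p)\to0$.

The stopped martingale $Q_t$ has variance at most $2Ny$. So $\max_{t\le\eta}|Q_t|=o(N)$ in probability, which excludes (iii).

To exclude (iv), write the viability of a species as $w_i=v_i-t/2+Q_t+\epsilon_i$, where $v_i$ is the viability of its ancestor at time 0. Up to time $\eta$, each of the two sums
$$\frac{\sum_ie^{\pm\epsilon_i/y}}{A_t^3\cosh^t(1/2y)}$$
is a supermartingale started from $N$, since $1+er\le(1+r)^3$. The denominator is bounded. With probability tending to one we therefore have $|\epsilon_i|\le2y\ln N$ throughout, and $w_i=v_i-t/2+o(N)$.

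For fixed $\zeta\in[0,1)$, let $Y_t$ count the survivors with $v_i\ge\zeta N$. Births change $Y_t/A_t$ by martingale increments of total variance at most $2N$, and deaths lower it. So $Y_t\le A_t(1-\zeta)N+o(N)$, with equality while none of these species has died. When $\zeta$ exceeds $t/2N$ by a fixed margin, none has died, and $Y_t\le N$. When $\zeta$ is below $t/2N$ by a fixed margin, or $\zeta=0$, we have $Y_t=m_t=N-o(N)$. Using a fine finite grid of values of $\zeta$, we obtain
$$\max_{t\le\eta}|A_t-\bar A(t)|\to0\quad\text{in probability}.$$
This proves the claim. Since $N\,d\ln\bar A/dt=\bar A/2$, it also shows that, with probability tending to one,
$$\sum_{T_0\le t<T_1}s_t=N\ln\frac{\bar A(T_1)}{\bar A(T_0)}+o(N)\ge(2-5\gamma)\gamma N.\tag{13}$$

Next we turn this death rate into information about the population near the threshold. Let
$$\phi(z)=(1-e^{-\gamma z})_+,\qquad c=\frac1\gamma\ln\frac{1+e^\gamma}2\le\frac12+\frac\gamma8 ,$$
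so that $\frac12[\phi(z+c)+\phi(z+c-1)]\ge\phi(z)$. For $T_0\le t\le\eta$ put $b_t=\gamma^2N+c(T_1-t)+Q_t$, which lies between $\gamma^2N/2$ and $\gamma N$. With $z$ real, define
$$D_t=\max_{z\le b_t}\Big[\beta z+\sum_i\phi(w_i-z)\Big].$$
Let $D_t^*$ be the same maximum with the sum taken over all $N$ species, just before the removal at time $t$.

If $z$ attains $D_t$, use $z+q_t-c$ as a trial point for $D^*_{t+1}$. The contribution of each survivor does not decrease on average. A daughter contributes $1-o(1)$ unless its parent lies below $2\gamma N$, which has probability at most $8\gamma$ by the density bound. So for $T_0\le t<\eta$,
$$\mathbb E_tD^*_{t+1}\ge D_t-\beta c+(1-9\gamma)s_t.\tag{14}$$

Call a time $t$ *loaded* if $T_0<t<\eta$ and $D_t<D_t^*$. Always $D_t^*-D_t\le s_t$. The trial point $z=-\sqrt N$ gives $D_{T_0}\ge N-o(N)$, while $D_{T_1}\le N+6\gamma^2N$. Now sum Eq. (14) and use Eq. (13). All terms are $O(N)$ on the unlikely event $\eta<T_1$, so
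$$\mathbb E\sum_{t\text{ loaded}}s_t\ge\gamma N\big[(1-9\gamma)(2-5\gamma)-\beta c-6\gamma\big]-o(N).$$
The bracket tends to $2-\beta/2>0$ as $\gamma\to0$, and we take $\gamma$ small enough to make it positive. Hölder's inequality and Eq. (12) then give
$$\mathbb E\,\#\{\text{loaded times}\}\ge N^{1-o(1)}.\tag{15}$$

The removed species contribute nothing to $D_t^*$ at points $z\ge0$. At a loaded time, $D_t^*$ is therefore attained at a negative point, and $D_t^*\le N$. For $0\le z\le\gamma^2N/2$ this means
$$s_t+\sum_i\min\{1,e^{-\gamma(w_i-z)}\}\ge\beta z .$$
By the density bound, the survivors above $z+\gamma^{-1}\ln(8\ell)$ contribute at most 1 to the sum. Let $n(z)$ count the survivors of viability less than $z$. Then, for an integer $K=O(\ln\ln N)$,
$$s_t+n(z)\ge\beta z-K\qquad(0\le z\le\gamma^2N/2).\tag{16}$$

Call a state a *seed* if $s\ge1$ and $2s+n(z)\ge\beta z$ on this range. A loaded state with $s\ge K$ is a seed. If $s<K$, require $q=0$, which has probability at least $1/(2K)$. By Eq. (16), at least $\beta z-2K$ species then lie below each $z$ in the range. In particular, the $2K$-th lowest has viability $j<2K$.

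Prescribe the drift of these lowest $2K$ species for $j+1$ steps, so that they all first become negative at the last step. No other species can die earlier, and no viability rises. The result is a seed, or else an extinction of size $N-1$. A loaded state thus leads to one of these within $2K$ steps, with probability at least $2^{-4K^2}/(2K)=N^{-o(1)}$.

It remains to follow the cascade from a seed. On a flat profile of density $\beta$ it would be a product of random factors, with the tail exponent $\kappa$ familiar from Kesten's theory [12] and computed in Ref. [4]. We show that a lower bound on the cumulative count is enough, however irregular the profile.

Count time from the seed, let $n$ refer to the seed, and suppose $s_0<x$. For $j\ge1$ define
$$X_j=\sum_{i<j}(q_i)_-,\qquad R_j=\beta X_j-s_0-\sum_{i<j}s_i .$$
With probability at least $1/8$ we have $q_0\le-3s_0/4$, and then $R_1\ge1/4$. On this event, stop at the first $j\ge1$ with $R_j\le0$, or $s_j\ge x$, or $j=J:=\lceil3\log_2N\rceil$.

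Suppose we have not stopped at $j$ and all earlier shifts were negative. Then $X_j\le Jx\le\gamma^2N/2$, and every survivor of the seed that lay below $X_j$ has died. Hence $s_1+\dots+s_j\ge n(X_j)\ge\beta X_j-2s_0$, which says that
$$s_j\ge R_j.\tag{17}$$
Since $R_{j+1}=R_j+\beta(q_j)_--s_j$, a shift $q_j\ge0$ gives $R_{j+1}\le0$. By induction, Eq. (17) holds until we stop. Moreover, the probability of reaching $J$ with $R_J>0$ is at most $2^{1-J}$.

Given the state at such a time $j$, consider the convex function
$$f(\lambda)=\mathbb E_j\Big[R_j+\lambda\Big(\frac{\beta(q_j)_-}{s_j}-1\Big)\Big]_+^\kappa .$$
We have $f(0)=R_j^\kappa$. Eq. (11) and $\beta^\kappa=2\kappa+2$ give $f(R_j)\ge R_j^\kappa$. Convexity and Eq. (17) then give $f(s_j)\ge R_j^\kappa$. So the stopped process $(R_j)_+^\kappa$ is a submartingale.

It starts at or above $4^{-\kappa}$ and never exceeds $(4x)^\kappa$. It therefore stops at a positive value with probability at least $(16x)^{-\kappa}$. Subtracting the negligible $2^{1-J}$, we see that a seed produces an extinction of size at least $x$ within $J$ steps with probability at least a constant times $x^{-\kappa}$.

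Each extinction can be attributed in this way to at most $J+2K+1$ loaded times, and all these extinctions occur before time $3N/2$. Eq. (15) and the Markov property give
$$\sum_{t<3N/2}\mathbb P(s_t\ge x)\ge N^{1-o(1)}x^{-\kappa}.$$
Since $\kappa>1$ is arbitrarily close to 1, this and Eq. (10) prove (C).

Note that the lower bound in (C) comes from the first sweep of the density toward 4. In the stationary state we have proved $\mathbb P(s\ge x)\le12/x$ at all scales, but a lower bound matching it up to logarithms only for $x$ within logarithmic factors of $N$. The stationary lower bound at intermediate scales remains open, as does the question of which of the two genus laws fails. In any case, Eq. (2) implies that a plateau in $s^2P(s)$ extending from $s_1$ to $s_2$ has height at most $12/\ln(s_2/s_1)$. The plateaus seen in simulations of finite systems must therefore sink, or bend, as $N$ grows.
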